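\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hedenmalm's rank conjecture]
{Weighted Bergman spaces: finite-rank commutators, root operators and
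Hedenmalm's rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reproducing kernel of an index-one invariant subspace $\cM$ of the
Bergman space is built from the extremal function of $\cM$ and a positive
kernel $\ell$. Hedenmalm conjectured that the rank of $\ell$ is the number
of points in the spectrum of the backward shift on $\cM^\perp$. We prove
this conjecture. It follows from a theorem of Kronecker type, valid for
every nonzero invariant subspace of every standard weighted Bergman space:
the same number is the rank of the commutator of the shift with the
orthogonal projection onto $\cM$. The rank is finite exactly when $\cM$ is
generated by a finite Blaschke product times a singular inner function
with finitely supported measure.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By Beurling's theorem \cite{Beurling}, a nonzero shift-invariant subspace
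$\cM$ of the Hardy space over the unit disk $\D$ equals $\theta H^2$ for an
inner function $\theta$. Two rank-one phenomena come with this description.
The reproducing kernel of $\cM$ divided by the Szeg\H o kernel is the
rank-one kernel $\theta(z)\overline{\theta(w)}$, and the orthogonal
projection onto $\cM$ commutes with the shift up to an operator of rank at
most one. Both hold however large the spectrum of the compressed shift on
$\cM^\perp$ may be.

\smallskip

The invariant subspaces of the Bergman space are much more varied. The
{\em index} $\dim(\cM\ominus z\cM)$ can be any positive integer or infinity
\cite{ABFP}. If the index is one, then by the theorem of Aleman, Richter
and Sundberg \cite{ARS} the subspace is generated by a unit vector
$G\in\cM\ominus z\cM$. Hedenmalm, Jakobsson and Shimorin \cite{HJS} showed
that its reproducing kernel then has the form
\begin{equation}\label{HJS}
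K_\cM(z,w)=G(z)\overline{G(w)}\;
\frac{1-z\overline w\,\ell(z,w)}{(1-z\overline w)^2}
\end{equation}
for a positive sesquianalytic kernel $\ell$ on $\D\times\D$; see
McCullough and Richter \cite{McCR} for the extension to Bergman-type
kernels. A related object, defined for any index, is the {\em root operator}
of Yang and Zhu \cite{YZ}, whose integral kernel is the quotient of
$K_\cM$ by the Bergman kernel. Under the name of defect operator it was
studied in several variables by Guo \cite{Guo}, who took up the question of
when its rank is finite for submodules generated by polynomials.

\smallskip

Let $\sigma(\cM)$ be the spectrum of the compression of the shift to
$\cM^\perp$. By the {\em rank} of a kernel $\ell$ we mean the dimension of
the span of the functions $\ell(\cdot,w)$. Ranks and cardinalities take
values in $\{0,1,2,\dots\}\cup\{\infty\}$. A conjecture of Hedenmalm,
recorded and investigated by Chailos \cite{Chailos}, asserts that {\em for
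every proper index-one invariant subspace of the Bergman space,}
\begin{equation}\label{conj}
\rank\ell=\card\sigma(\cM).
\end{equation}
Chailos proved the inequalities
\begin{equation}\label{chailos}
\card(\sigma(\cM)\cap\D)\le\rank\ell\le\card\sigma(\cM)
\end{equation}
and settled the conjecture for zero-based subspaces. We know of no later
progress. The lower bound in \eqref{chailos} does not see the part of the
spectrum on the unit circle $\T$, and it is vacuous when the functions in
$\cM$ have no common zero. In that case $\sigma(\cM)$ may be all of $\T$,
and no boundary regularity of the functions in $\cM$ is available at the
outset.

\smallskip

In this paper we prove \eqref{conj}, and we deduce it from a result which
needs no restriction on the index or on the weight parameter. For
$\alpha>-1$, let $A^2_\alpha$ be the space of analytic functions on $\D$
that are square integrable with respect to
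$$
d\mu=(\alpha+1)(1-|z|^2)^\alpha\,dm,
$$
where $m$ is the normalized area measure. Let $S$ be multiplication by $z$
and let $P_\cM$ be the orthogonal projection onto $\cM$. We show that {\em
for every nonzero closed $S$-invariant subspace $\cM$ of $A^2_\alpha$,}
\begin{equation}\label{main}
\rank(P_\cM S-SP_\cM)=\card\sigma(\cM),
\end{equation}
{\em and this number is finite exactly when $\cM$ is generated by a finite
Blaschke product times a singular inner function with finitely supported
measure.} The commutator in \eqref{main} is an operator of Hankel type, so
\eqref{main} may be viewed as a counterpart of Kronecker's theorem on
Hankel matrices of finite rank. Here, however, the points are counted
without multiplicity and may lie on the circle. We also find the rank of
the root operator of every proper nonzero invariant subspace for
$-1<\alpha\le0$: {\em it is $\card\sigma(\cM)+1$ if $\alpha=0$, and it is
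infinite if $-1<\alpha<0$.} For $\alpha>0$ we obtain a kernel form of
\eqref{main}, but we leave open the description of the root operators of
finite rank (see Remark \ref{R:open}).

\smallskip

The main step is to obtain boundary regularity from the rank condition.
If the commutator has finite rank and $f$ is in its range, then the
functions $S^{*i}S^jf$ with $0\le j<i\le k$ span a space whose dimension
grows only linearly in $k$. Since their number grows quadratically, they
are linearly dependent for large $k$. A dependence relation is a linear
differential equation for $f$ with polynomial coefficients, so $f$
continues analytically across all but finitely many points of $\T$.

\smallskip

Section 2 fixes the notation, and Section 3 contains the dimension count.
Section 4 relates analytic continuation to the spectrum, and Section 5
treats the subspaces whose spectrum is a single point. In Section 6 we
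show that the rank of the commutator is additive over isolated points of
the spectrum, and we prove \eqref{main}. Root operators and the conjecture
\eqref{conj} are the subject of Section 7.

\section{Coinvariant subspaces and commutators}\label{S:prelim}

Throughout we put $s=\alpha+2>1$ and $\cA=A^2_\alpha$. The Taylor
coefficients of $f$ at the origin are denoted by $f_j$. We have
$$
\|f\|^2=\sum_{j=0}^\infty\beta_j|f_j|^2,\qquad
\beta_j=\frac{j!}{s(s+1)\cdots(s+j-1)},
$$
and the reproducing kernel of $\cA$ is
$k_w(z)=\sum_j\beta_j^{-1}z^j\overline w^j=(1-z\overline w)^{-s}$.
Let $\partial=d/dz$ and $N=z\partial$. For a bounded function $r$ on the
nonnegative integers, $r(N)$ is the diagonal operator $z^j\mapsto r(j)z^j$.
Since $(S^*f)_j=\frac{j+1}{j+s}f_{j+1}$, we have
\begin{equation}\label{Sstar}
(N+s)S^*=\partial,\qquad I-S^*S=(s-1)(N+s)^{-1}.
\end{equation}
Let $Ef=f(0)$. Then $ES^{*j}f=\beta_jf_j$, and therefore
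\begin{equation}\label{obs}
f(z)=\sum_{j=0}^\infty\beta_j^{-1}z^jES^{*j}f=E(I-zS^*)^{-s}f
\qquad(f\in\cA,\ z\in\D).
\end{equation}
This is the representation by the observability operator of the pair
$(E,S^*)$, as in Ball and Bolotnikov \cite[Lemma 4.1]{BB}.

\smallskip

An {\em invariant subspace} will always mean a nonzero closed $S$-invariant
subspace $\cM$ of $\cA$. Such a subspace is invariant under multiplication
by $H^\infty$, by Fej\'er approximation and dominated convergence. We write
$Z(\cM)$ for the set of common zeros of $\cM$ in $\D$, and we set
$$
\cN=\cM^\perp,\qquad P=P_\cM,\qquad Q=I-P,\qquad B=QS|_\cN .
$$
Thus $B$ is a contraction, $QS=BQ$, $B^*=S^*|_\cN$ and
$\sigma(\cM)=\sigma(B)$. The set $\sigma(\cM)$ is empty if and only if
$\cM=\cA$.

\begin{definition}
The {\em commutator rank} of an invariant subspace $\cM$ is
$d(\cM)=\rank[P,S]$, where $[P,S]=PS-SP$.
\end{definition}

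Since $[P,S]=PSQ$ has adjoint $QS^*P$, we have
\begin{equation}\label{d}
d(\cM)=\dim\,(\cN+S\cN)/\cN=\dim\cM/\cM',
\end{equation}
where $\cM'=\{f\in\cM\colon S^*f\in\cM\}$. Observe also that
\begin{equation}\label{irr}
d(\cM)=0\quad\text{if and only if}\quad\cM=\cA .
\end{equation}
Indeed, if $P$ commutes with $S$, then it commutes with $S^*S$, which is
diagonal with distinct entries by \eqref{Sstar}. So $P$ is diagonal, and
$PS=SP$ forces its entries to be equal.

\section{Finite-rank commutators and differential equations}\label{S:ode}

We first show that the operators $S^{*i}S^j$ with $j\le i\le k$ together
enlarge both $\cM$ and $\cN$ by only $O(k)$ dimensions.

\begin{lemma}\label{L:growth}
Let $d=d(\cM)<\infty$ and $k\ge1$. Then
\begin{equation}\label{growth}
\dim\sum_{0\le j\le i\le k}QS^{*i}S^j\cM\le kd,\qquad
\dim\sum_{0\le j\le i\le k}PS^{*i}S^j\cN\le2kd .
\end{equation}
\end{lemma}

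\begin{proof}
The space $\cE=QS^*\cM$ has dimension $d$, and $S^*\cM\subset\cM+\cE$.
By induction,
$$
S^{*i}S^j\cM\subset S^{*i}\cM\subset\cM+\cE+S^*\cE+\dots+S^{*(k-1)}\cE
\qquad(i\le k).
$$
This gives the first inequality.

For $l\ge0$ let $H_l=(N+s+l)^{-1}$. Since $s\ne1$, it follows from
\eqref{Sstar} and the identity $[P,S^*S]=[P,S^*]S+S^*[P,S]$ that
$\rank[P,H_0]\le2d$. From $H_l=H_0(I+lH_0)^{-1}$ we get
$$
[P,H_l]=(I+lH_0)^{-1}[P,H_0](I+lH_0)^{-1}.
$$
Hence $PH_l\cN=[P,H_l]\cN$ has dimension at most $2d$ for every $l$.
Evaluation on monomials shows that
$$
S^{*i}S^j=r_{ij}(N)S^{*(i-j)},\qquad
r_{ij}(t)=\prod_{l=i-j}^{i-1}\frac{t+1+l}{t+s+l}\qquad(0\le j\le i).
$$
For $i\le k$, the partial fraction expansion of $r_{ij}$ expresses
$r_{ij}(N)$ as a linear combination of $I,H_0,\dots,H_{k-1}$. As $\cN$ is
$S^*$-invariant, we conclude that
$$
PS^{*i}S^j\cN\subset PH_0\cN+\dots+PH_{k-1}\cN ,
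$$
which gives the second inequality.
\end{proof}

\begin{theorem}\label{T:ode}
Let $1\le d(\cM)<\infty$. Then $\cM$ contains a nonzero function $f$ which
satisfies a nontrivial homogeneous linear differential equation with
polynomial coefficients. In particular, $f$ continues analytically across
all but finitely many points of $\T$.
\end{theorem}

\begin{proof}
Let $d=d(\cM)$ and $k=6d$. Choose $h\in\cN$ such that
$$
f=PSh=Sh-Bh
$$
is not zero, and let $\cW$ be the span of the functions $S^{*i}S^jf$ with
$0\le j<i\le k$. Since $f\in\cM$, the first inequality in \eqref{growth}
gives $\dim Q\cW\le kd$. Since
$$
S^{*i}S^jf=S^{*i}S^{j+1}h-S^{*i}S^jBh
$$
with $h,Bh\in\cN$ and $j+1\le i$, the second one gives $\dim P\cW\le2kd$.
Thus $\dim\cW\le3kd$. The number of pairs $(i,j)$ is
$k(k+1)/2=3(k+1)d$. Hence there are scalars $a_{ij}$, not all zero, with
$$
Xf=0,\qquad\text{where}\quad X=\sum_{0\le j<i\le k}a_{ij}S^{*i}S^j .
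$$
The operator $X$ is not zero. Indeed, with
$\rho=\sum a_{ij}\overline z^iz^j$ we have
$\langle Xz^p,z^q\rangle=\int\rho\,z^p\overline z^q\,d\mu$, so $X=0$ would
imply $\int|\rho|^2d\mu=0$.

From \eqref{Sstar} and $\partial N=(N+1)\partial$ we get
$(N+s)\cdots(N+s+i-1)S^{*i}=\partial^i$. Therefore
$$
\cD:=\prod_{l=0}^{k-1}(N+s+l)\,X
=\sum_{0\le j<i\le k}a_{ij}\prod_{l=i}^{k-1}(N+s+l)\,\partial^iS^j
$$
is a differential operator with polynomial coefficients. It is not zero,
because each $N+s+l$ is injective on analytic functions, and $\cD f=0$.
It follows that $f$ continues analytically across every point of $\T$ at
which the leading coefficient of $\cD$ does not vanish.
\end{proof}

\begin{remark}
Producing a differential equation by comparing the growth rates of two
dimensions is an idea familiar from Bernstein's work on modules over the
Weyl algebra \cite{Bernstein}. In the Hardy space the argument breaks
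down, as it must: there $S^*S=I$, and the operators $S^{*i}S^j$ are
themselves linearly dependent.
\end{remark}

\section{Analytic continuation and the spectrum}\label{S:spectrum}

The two propositions of this section are of a known type; see Richter
\cite{Richter} and Hedenmalm \cite{Hedenmalm}. We prove them here because
we need a resolvent estimate and cannot assume that the index is one.

For $\lambda\in\D$ let $L_\lambda h=(h-h(\lambda))/(z-\lambda)$. The ratio
$\beta_j/\beta_{j+1}=(j+s)/(j+1)$ decreases in $j$, so
$\|L_0^{j+1}\|=\beta_{j+1}^{-1/2}\le s\beta_j^{-1}$. Since
$L_\lambda=\sum_{j\ge0}\lambda^jL_0^{j+1}$, we obtain the first of the
estimates
$$
\|L_\lambda\|\le s(1-|\lambda|)^{-s},\qquad
|h(\lambda)|\le\|h\|(1-|\lambda|)^{-s/2};
$$
the second comes from the reproducing kernel. Given $f\in\cM$, define
$$
W_\lambda h=f(\lambda)L_\lambda h-h(\lambda)L_\lambda f\qquad(h\in\cA).
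$$
Then $(S-\lambda)W_\lambda h=f(\lambda)h-h(\lambda)f$, and consequently
\begin{equation}\label{W}
(B-\lambda)QW_\lambda h=f(\lambda)Qh,\qquad
\|W_\lambda\|\le2s\|f\|(1-|\lambda|)^{-2s}.
\end{equation}

\begin{proposition}\label{P:boundary}
If some $f\in\cM$ continues analytically across $\zeta\in\T$ and
$f(\zeta)\ne0$, then $\zeta\notin\sigma(\cM)$.
\end{proposition}

\begin{proof}
Choose $0<\varepsilon<1$ so that $f$ is analytic and zero-free near the
closed disk $|\lambda-\zeta|\le3\varepsilon$. For
$|\lambda-\zeta|<2\varepsilon$ the difference quotient $L_\lambda f$ is
defined, and $|L_\lambda f|\le C(1+|f|)$ on $\D$ with $C$ independent of
$\lambda$. So $L_\lambda f$ is an analytic $\cA$-valued function of
$\lambda$. If $p$ is a polynomial, then
$$
\Psi(\lambda)=f(\lambda)^{-1}Q\bigl(f(\lambda)L_\lambda p
-p(\lambda)L_\lambda f\bigr)
$$
is analytic for $|\lambda-\zeta|<2\varepsilon$ and satisfies
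$(B-\lambda)\Psi(\lambda)=Qp$. For $|\lambda|>1$ this gives
$\|\Psi(\lambda)\|\le\|p\|/(|\lambda|-1)$. For $|\lambda|<1$ we have
$\|\Psi(\lambda)\|\le C\|p\|(1-|\lambda|)^{-2s}$ by \eqref{W}. Here and
below the constants do not depend on $p$.

The circle $|\lambda-\zeta|=\varepsilon$ meets $\T$ transversally at two
points $a$ and $b$. If $n\ge2s$ is an integer, then
$(\lambda-a)^n(\lambda-b)^n\Psi(\lambda)$ is bounded by $C\|p\|$ on this
circle, and hence inside it. Thus
$$
\|(B-\lambda)^{-1}Qp\|\le C\|p\|\qquad
(|\lambda|>1,\ |\lambda-\zeta|<\varepsilon/2).
$$
Since the polynomials are dense, the resolvent of $B$ stays bounded as
$\lambda\to\zeta$ from outside the disk. Therefore $\zeta\notin\sigma(B)$.
\end{proof}

\begin{proposition}\label{P:interior}
Suppose that $\T\not\subset\sigma(\cM)$. Then $\cM$ has index one,
$\sigma(\cM)\cap\D=Z(\cM)$, and
\begin{equation}\label{resolvent}
|f(\lambda)|\,\|(B-\lambda)^{-1}\|\le2s\|f\|(1-|\lambda|)^{-2s}
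\qquad(f\in\cM,\ \lambda\in\D\setminus Z(\cM)).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{W}, the operator $B-\lambda$ is surjective for $\lambda$ in the
connected set $\D\setminus Z(\cM)$. Its semi-Fredholm index is constant on
this set, and is zero near a point of $\T\setminus\sigma(\cM)$. Hence
$B-\lambda$ is invertible throughout $\D\setminus Z(\cM)$, and
\eqref{resolvent} follows from \eqref{W}. If $\lambda\in Z(\cM)$, then
$k_\lambda\in\cN$ and $B^*k_\lambda=\overline\lambda k_\lambda$, so
$\lambda\in\sigma(\cM)$.

Fix $\lambda\in\D\setminus Z(\cM)$. If $h\in\cM$ and $h(\lambda)=0$, then
$(B-\lambda)QL_\lambda h=Qh=0$, so $L_\lambda h\in\cM$. Thus
$(S-\lambda)\cM$ has codimension one in $\cM$. The operators
$(S-w)|_\cM$, $w\in\D$, are bounded below, so they all have the same
semi-Fredholm index. Taking $w=0$ shows that $\cM$ has index one.
\end{proof}

\section{Invariant subspaces with one-point spectrum}\label{S:onepoint}

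For nonzero $\theta\in H^\infty$, let $[\theta]$ be the closure of
$\theta\cA$. This is the invariant subspace generated by $\theta$.

\begin{definition}
The {\em elementary inner functions at $\lambda\in\overline\D$} are
$$
\theta_{\lambda,\tau}(z)=
\begin{cases}
\Bigl(\dfrac{z-\lambda}{1-\overline\lambda z}\Bigr)^\tau,
\quad\tau=1,2,\dots,&\text{if }\lambda\in\D,\\[3mm]
\exp\Bigl(-\tau\,\dfrac{\lambda+z}{\lambda-z}\Bigr),
\quad\tau>0,&\text{if }\lambda\in\T .
\end{cases}
$$
\end{definition}

Rotations act unitarily on $\cA$, so for $\lambda\in\T$ we may assume that
$\lambda=1$. We then use the Laplace transform model of $\cA$ (see e.g.
\cite{DGM}). Put $x=x(z)=(1+z)/(1-z)$, and let
$\cL=L^2((0,\infty),t^{1-s}dt)$. For $\varphi\in\cL$ the function
$e^{-\delta t}\varphi(t)$ is integrable for every $\delta>0$, and we set
$$
(U\varphi)(z)=\Bigl(\frac{2^s}{\Gamma(s)}\Bigr)^{1/2}(1-z)^{-s}
\int_0^\infty e^{-tx(z)}\varphi(t)\,dt .
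$$
The map $U$ is injective. Its range, with the norm carried over from $\cL$,
has the reproducing kernel
$$
\frac{2^s}{\Gamma(s)}(1-z)^{-s}(1-\overline w)^{-s}
\int_0^\infty t^{s-1}e^{-t(x(z)+\overline{x(w)})}dt=(1-z\overline w)^{-s}.
$$
Hence $U\colon\cL\to\cA$ is unitary. It carries right translation by $\tau$
to multiplication by $\theta_{1,\tau}=e^{-\tau x}$. If $\cL(a,b)$ denotes
the space of functions in $\cL$ vanishing off $(a,b)$, it follows that
\begin{equation}\label{atom}
[\theta_{1,\tau}]=U\cL(\tau,\infty),\qquad
[\theta_{1,\tau}]^\perp=U\cL(0,\tau).
\end{equation}
Since $e^{-tx}\le e^{-\tau(x-1)}e^{-t}$ for $t\ge\tau$ and $x\ge1$, we also
see that
\begin{equation}\label{radial}
|f(r)|\le C_f(1-r)^{-s}\theta_{1,\tau}(r)\qquad
(f\in[\theta_{1,\tau}],\ 0\le r<1).
\end{equation}

\begin{lemma}\label{L:elementary}
If $\cM=[\theta_{\lambda,\tau}]$, then $\sigma(\cM)=\{\lambda\}$ and
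$d(\cM)=1$.
\end{lemma}

\begin{proof}
If $\lambda\in\D$, then $\cM$ consists of the functions vanishing at
$\lambda$ to order at least $\tau$. By this and \eqref{atom},
$\cM\ne\cA$ in all cases. Propositions \ref{P:boundary} and
\ref{P:interior} now give $\sigma(\cM)=\{\lambda\}$. In view of
\eqref{irr}, it remains to show that $d(\cM)\le1$.

If $\lambda=0$, then $z\cM\subset\cM'$ and \eqref{d} applies. Let
$0<|\lambda|<1$, let $f\in\cM$, and suppose that $g=S^*f$ vanishes at
$\lambda$. By \eqref{Sstar}, $zg'+sg=f'$. If the zero of $g$ has finite
order $j\ge1$, then $f'$ vanishes at $\lambda$ to order exactly $j-1$, so
$j\ge\tau$. Thus the single condition $(S^*f)(\lambda)=0$ implies that
$f\in\cM'$, and \eqref{d} applies again.

Finally let $\lambda=1$. Since $z=1-2/(x+1)$, we have
$$
(U^*SU\varphi)(t)=\varphi(t)-2\int_0^te^{-(t-u)}\varphi(u)\,du .
$$
For $\varphi\in\cL(0,\tau)$, the restriction of this function to
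$(\tau,\infty)$ is a multiple of $e^{-t}$. By \eqref{atom},
$\rank PSQ\le1$.
\end{proof}

We shall use the Titchmarsh convolution theorem \cite{Titchmarsh} in the
following form: {\em if $\varphi_1,\varphi_2\in L^1(0,c)$, if
$\varphi_1*\varphi_2=0$ a.e.\ on $(0,c)$, and if $0$ belongs to the support
of $\varphi_2$, then $\varphi_1=0$ a.e.\ on $(0,c)$.}

\begin{theorem}\label{T:onepoint}
If $\sigma(\cM)=\{\lambda\}$, then $\cM=[\theta_{\lambda,\tau}]$ for some
$\tau$. In particular, $d(\cM)=1$.
\end{theorem}

\begin{proof}
Let first $\lambda\in\D$. By Proposition \ref{P:interior},
$\lambda\in Z(\cM)$. Let $\tau$ be the least order of vanishing at
$\lambda$ of a function in $\cM$. By \eqref{resolvent},
$\|(B-w)^{-1}\|=O(|w-\lambda|^{-\tau})$ as $w\to\lambda$. The Laurent
expansion $(B-w)^{-1}=-\sum_{j\ge0}(B-\lambda)^j(w-\lambda)^{-j-1}$ shows
that $(B-\lambda)^\tau=0$. Thus $(z-\lambda)^\tau\cA\subset\cM$, and the
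reverse inclusion holds by the choice of $\tau$.

For the rest of the proof let $\lambda=1$. Then $I-B$ is quasinilpotent,
so for $h\in\cA$ and $g\in\cN$ the function
$$
\phi(y)=\bigl\langle(I-B)\bigl(2I-(1+y)(I-B)\bigr)^{-1}Qh,\,g\bigr\rangle
$$
is entire.

\smallskip\noindent
{\em Step 1: $\phi$ has exponential type.}
For $\re y<0$, the rational function
$(1-z)/(2-(1+y)(1-z))=(x-y)^{-1}$ has no pole in $\overline\D$. Hence
\begin{equation}\label{left}
\phi(y)=\int_0^\infty e^{ty}\langle e^{-tx}h,g\rangle\,dt,\qquad
|\phi(y)|\le\frac{C}{|\re y|}\qquad(\re y<0).
\end{equation}
For $\re y>0$ put $w=(y-1)/(y+1)\in\D$. Then
$$
2I-(1+y)(I-B)=(1+y)(B-w),\qquad1-|w|^2=\frac{4\re y}{|1+y|^2}.
$$
Fix a nonzero $f\in\cM$ and let $F(y)=f(w)$. The pointwise bound for $f$
and \eqref{resolvent} give
\begin{equation}\label{right}
|F(y)|+|F(y)\phi(y)|\le C\Bigl(\frac{|1+y|^2}{\re y}\Bigr)^{2s}
\qquad(\re y>0).
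\end{equation}
Write $\log^-=\max(0,-\log)$. By \eqref{left} and \eqref{right},
\begin{equation}\label{logphi}
\log|\phi(y)|\le C+4s\log(1+|y|)+2s\log^-|\re y|+\log^-|F(y)|
\end{equation}
off the imaginary axis, where the last term is omitted if $\re y<0$. The
function $\log^-|f|$ is area integrable over $\D$, because $\log^+|f|$ is
so and the circular means of $\log|f|$ are nondecreasing. Since
$|dw/dy|^2=4|1+y|^{-4}$, the last term of \eqref{logphi} has integral
$O((1+|y_0|)^4)$ over the disk $|y-y_0|<1$. Averaging \eqref{logphi} over
this disk and using subharmonicity, we get
\begin{equation}\label{order}
\log|\phi(y_0)|\le C(1+|y_0|)^4\qquad(y_0\in\C).
\end{equation}

By \eqref{right}, the functions $(1+y)^{-4s}F$ and $(1+y)^{-4s}F\phi$ are
bounded for $\re y>1$. So $\phi$ belongs to the Nevanlinna class of this
half-plane, and $\log^+|\phi|$ has a harmonic majorant there. Harnack's
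inequality gives $\log^+|\phi(y)|\le C|y|^2/(\re y-1)$. Together with
\eqref{left}, this shows that $\log|\phi(y)|\le C(1+|y|)$ in the sectors
$|\arg(\pm y)|\le2\pi/5$. The two remaining sectors have opening
$\pi/5<\pi/4$. By \eqref{order}, the Phragm\'en--Lindel\"of principle
applies there to $\phi(y)e^{\pm iKy}$ with $K$ large. Hence $\phi$ has
exponential type.

\smallskip\noindent
{\em Step 2: every $\gamma\in U^*\cN$ has bounded support.}
Let $g=U\gamma$. By \eqref{left}, $\xi\mapsto\phi(-1+i\xi)$ is the Fourier
transform of the square integrable function
$e^{-t}\langle e^{-tx}h,g\rangle$, $t>0$. By Step 1 and the Paley--Wiener
theorem, this function vanishes for large $t$. Take $h=U\varphi$, where
$\varphi(u)=e^{-u}$ for $u>1$ and $\varphi(u)=0$ otherwise. Then
$$
e^{-t}\langle e^{-tx}h,g\rangle
=\int_{1+t}^\infty e^{-u}\,\overline{\gamma(u)}\,u^{1-s}du ,
$$
and the claim follows by differentiation.

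\smallskip\noindent
{\em Step 3: identification of $\cM$.}
Let $0\ne\gamma\in U^*\cN$, let $b=b(\gamma)>0$ be the largest point of its
support, and put $\widetilde\gamma(u)=\overline{\gamma(b-u)}(b-u)^{1-s}$
for $0<u<b$. For $\varphi\in U^*\cM$ and $0<t<b$ we have
$$
0=\langle e^{-(b-t)x}U\varphi,U\gamma\rangle
=\int_0^t\varphi(u)\widetilde\gamma(t-u)\,du .
$$
Both $\varphi$ and $\widetilde\gamma$ are integrable on $(0,c)$ for every
$c<b$. By the Titchmarsh theorem, $\varphi=0$ a.e.\ on $(0,b)$. Since
$\cM\ne\{0\}$, the supremum $\tau$ of the numbers $b(\gamma)$ is finite, and
$$
U^*\cN\subset\cL(0,\tau),\qquad U^*\cM\subset\cL(\tau,\infty).
$$
Both inclusions are equalities because $\cM\oplus\cN=\cA$. By
\eqref{atom}, $\cM=[\theta_{1,\tau}]$.
\end{proof}

\begin{remark}
Estimating a resolvent transform by subharmonicity and the
Phragm\'en--Lindel\"of principle is the classical approach to primary
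ideals at a boundary point; see e.g.\ Domar \cite{Domar}. For invariant
subspaces of Bergman spaces generated by classical inner functions, see
Hedenmalm, Korenblum and Zhu \cite{HKZ}.
\end{remark}

\section{Kronecker theorem for $A^2_\alpha$}\label{S:Kronecker}

\subsection{Splitting off an isolated point of the spectrum}
The representation \eqref{obs} locates the singularities of the functions
in a coinvariant subspace. We use it to show that different points of the
spectrum contribute independently to the commutator rank.

\begin{lemma}\label{L:split}
Suppose that $\sigma(\cM)$ is at most countable and that $\lambda\ne0$ is
an isolated point of $\sigma(\cM)$. Then $\cM=\cM_1\cap\cM_2$ for invariant
subspaces $\cM_1$ and $\cM_2$ such that
$$
\sigma(\cM_1)=\{\lambda\},\qquad
\sigma(\cM_2)=\sigma(\cM)\setminus\{\lambda\},\qquad
d(\cM)=1+d(\cM_2).
$$
\end{lemma}

\begin{proof}
The Riesz decomposition for $B^*=S^*|_\cN$ writes $\cN$ as a direct sum of
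closed $S^*$-invariant subspaces $\cN_1$ and $\cN_2$, such that the
operators $A_j=S^*|_{\cN_j}$ satisfy
$\sigma(A_1)=\{\overline\lambda\}$ and
$\sigma(A_2)=\sigma(B^*)\setminus\{\overline\lambda\}$. The subspaces
$\cM_j=\cN_j^\perp$ have the required spectra and intersection, and
$d(\cM_1)=1$ by Theorem \ref{T:onepoint}. By \eqref{d}, it suffices to
show that
\begin{equation}\label{indep}
(\cN_1+S\cN_1)\cap(\cN_2+S\cN_2)=\{0\}.
\end{equation}

Let $\psi$ belong to this intersection and let $p=1/\overline\lambda$. By
\eqref{obs}, every $g\in\cN_j$ is given by $g(z)=E(I-zA_j)^{-s}g$. The
operator $V=A_1-\overline\lambda$ is quasinilpotent, and
$$
(I-zA_1)^{-s}=(1-\overline\lambda z)^{-s}\sum_{n=0}^\infty\beta_n^{-1}
\Bigl(\frac{z}{1-\overline\lambda z}\Bigr)^nV^n .
$$
The series is analytic on the Riemann sphere with $p$ removed. Since
$\psi\in\cN_1+S\cN_1$, it follows that
\begin{equation}\label{psi}
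\psi(z)=(1-\overline\lambda z)^{-s}\chi(z),
\end{equation}
where $\chi$ is analytic on $\C\setminus\{p\}$ and $\chi(z)=O(|z|)$ at
infinity.

On the other hand, $Y(z)=(I-zA_2)^{-s}$ solves the linear differential
equation $Y'=sA_2(I-zA_2)^{-1}Y$. So $Y$, and with it $\psi$, continues
analytically along every path from the origin in the open set $\Omega$ on
which $I-zA_2$ is invertible. This set contains $p$ and has at most
countable complement. We can therefore continue $\psi$ inside
$\Omega\setminus\{p\}$ into a disk which is centered at $p$ and contained
in $\Omega$. The resulting branch of \eqref{psi} extends analytically to
that whole disk.

If $s$ is not an integer, a circuit around $p$ multiplies this branch by
$e^{-2\pi is}\ne1$, so $\psi=0$. If $s$ is an integer, then $s\ge2$, and
$\psi$ is an entire function which is $O(|z|^{1-s})$ at infinity. Again
$\psi=0$. This proves \eqref{indep}.
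\end{proof}

\subsection{The rank formula}
We can now prove \eqref{main} and identify the subspaces of finite
commutator rank.

\begin{theorem}\label{T:Kronecker}
Let $\alpha>-1$ and let $\cM$ be a nonzero closed invariant subspace of
$A^2_\alpha$. Then:
\begin{enumerate}
\item $\rank[P_\cM,S]=\card\sigma(\cM)$.
\item This number equals $n<\infty$ if and only if
$\cM=[\theta_1\cdots\theta_n]$, where $\theta_1,\dots,\theta_n$ are
elementary inner functions at distinct points
$\lambda_1,\dots,\lambda_n\in\overline\D$. In this case
$\sigma(\cM)=\{\lambda_1,\dots,\lambda_n\}$ and $\cM$ has index one.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\sigma(\cM)$ consists of $n$ points
$\lambda_1,\dots,\lambda_n$. By Lemma \ref{L:split} we may split off the
nonzero points one at a time. The remaining subspace is either $\cA$ or has
spectrum $\{0\}$. By Theorem \ref{T:onepoint}, we conclude that
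\begin{equation}\label{intersection}
d(\cM)=n\quad\text{and}\quad
\cM=\bigcap_{j=1}^n[\theta_{\lambda_j,\tau_j}]
\quad\text{for some }\tau_1,\dots,\tau_n .
\end{equation}

To finish the proof of (1) we must show that $\sigma(\cM)$ is finite
whenever $d(\cM)$ is. By \eqref{irr} we may assume that $d(\cM)\ge1$.
Theorem \ref{T:ode} provides a nonzero $f\in\cM$ and a finite set
$\Sigma\subset\T$ such that $f$ is analytic near each point of
$\overline\D\setminus\Sigma$. The zeros of $f$ in
$\overline\D\setminus\Sigma$ can accumulate only on $\Sigma$. By
Propositions \ref{P:boundary} and \ref{P:interior}, every point of
$\sigma(\cM)\setminus\Sigma$ is such a zero. Thus $\sigma(\cM)$ is at most
countable, and all its points outside $\Sigma$ are isolated. Repeated use
of Lemma \ref{L:split} shows that there are at most $d(\cM)$ nonzero
isolated points. Hence $\sigma(\cM)$ is finite.

For (2), let $\theta_j=\theta_{\lambda_j,\tau_j}$ be arbitrary elementary
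inner functions at $n$ distinct points, and let
$\theta=\theta_1\cdots\theta_n$. In view of (1), \eqref{intersection} and
Proposition \ref{P:interior}, it suffices to show that
$$
\sigma([\theta])=\{\lambda_1,\dots,\lambda_n\}\quad\text{and}\quad
[\theta]=\bigcap_{j=1}^n[\theta_j].
$$
Propositions \ref{P:boundary} and \ref{P:interior} give
$\sigma([\theta])\subset\{\lambda_1,\dots,\lambda_n\}$. By Lemma
\ref{L:elementary}, $\overline{\lambda_j}$ is an approximate eigenvalue of
$S^*$ on $[\theta_j]^\perp\subset[\theta]^\perp$, so equality holds.
Applying \eqref{intersection} to $[\theta]$, we get
$[\theta]=\bigcap_j[\theta_{\lambda_j,\tau_j'}]$ for some $\tau_j'$. The
function $\theta/\theta_j$ is analytic and nonzero at $\lambda_j$. Hence
$\theta\in[\theta_{\lambda_j,\tau_j'}]$ forces $\tau_j'\le\tau_j$, by the
order of vanishing if $\lambda_j\in\D$ and by \eqref{radial} if
$\lambda_j\in\T$. Therefore $\bigcap_j[\theta_j]\subset[\theta]$, and the
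reverse inclusion is clear.
\end{proof}

The theorem can be restated in terms of the {\em root function}
$$
R_\cM(z,w)=(1-z\overline w)^sK_\cM(z,w),
$$
where $K_\cM(\cdot,w)=Pk_w$ is the reproducing kernel of $\cM$.

\begin{corollary}\label{C:kernel}
For every $\alpha>-1$ and every invariant subspace $\cM$ of $A^2_\alpha$,
the kernel $(1-z\overline w)^{-\alpha-1}\partial_zR_\cM(z,w)$ has rank
$\card\sigma(\cM)$.
\end{corollary}

\begin{proof}
By \eqref{Sstar} and the relation $S^*k_w=\overline wk_w$, this kernel
equals
$$
(1-z\overline w)\partial_zK_\cM-s\overline wK_\cM
=(N+s)(S^*-\overline w)Pk_w=(N+s)[S^*,P]k_w .
$$
The operator $N+s$ is injective and the functions $k_w$ span a dense
subspace of $\cA$. So the rank of the kernel is
$\rank[S^*,P]=d(\cM)$.
\end{proof}

\section{Root operators and Hedenmalm's conjecture}\label{S:root}

Write $(1-t)^s=\sum_{k\ge0}c_kt^k$. The coefficients are absolutely
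summable, and the {\em root operator} of $\cM$ is
$$
\Delta_\cM=\sum_{k=0}^\infty c_kS^kPS^{*k},\qquad\text{so that}\qquad
\Delta_\cM k_w=R_\cM(\cdot,w).
$$
It is selfadjoint with range in $\cM$. Hence it vanishes on $\cN$, and its
rank is the codimension in $\cM$ of
$$
\cK=\cM\cap\ker\Delta_\cM .
$$
For $\cM=\cA$ the root function is identically $1$, which means that
\begin{equation}\label{model}
\sum_{k=0}^\infty c_kS^kS^{*k}f=f(0)\qquad(f\in\cA);
\end{equation}
see \cite[Lemma 4.1]{BB} for general weights. The next lemma connects the
root operator with the commutator.

\begin{lemma}\label{L:kernel}
Let $-1<\alpha\le0$ and $f\in\cM$. Then $f\in\cK$ if and only if $f(0)=0$
and $S^{*k}f\in\cM$ for every $k$ with $c_k\ne0$. In particular,
$\cK\subset\cM'$ and $\rank\Delta_\cM\ge d(\cM)$.
\end{lemma}

\begin{proof}
Since $1<s\le2$, we have $c_1=-s$, $c_k\ge0$ for $k\ge2$, and
$\sum_{k\ge2}c_k=s-1$. Put $y_k=QS^{*k}f$, so that $y_0=0$. By
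\eqref{model},
$$
\Delta_\cM f=f(0)+S\Bigl(sy_1-\sum_{k\ge2}c_kS^{k-1}y_k\Bigr).
$$
This shows that the conditions are sufficient. Conversely, if
$\Delta_\cM f=0$, then $f(0)=0$ and
\begin{equation}\label{y}
sy_1=\sum_{k\ge2}c_kS^{k-1}y_k .
\end{equation}
Taking the inner product with $S^*f$ gives
$s\|y_1\|^2=\sum_{k\ge2}c_k\|y_k\|^2$. Since $S$ is a contraction,
\eqref{y} and the Cauchy--Schwarz inequality now give
$$
s^2\|y_1\|^2\le\Bigl(\sum_{k\ge2}c_k\Bigr)
\Bigl(\sum_{k\ge2}c_k\|y_k\|^2\Bigr)=(s-1)s\|y_1\|^2 .
$$
Hence $y_1=0$, and then $c_ky_k=0$ for all $k$. The last assertion follows
from \eqref{d}.
\end{proof}

\begin{theorem}\label{T:root}
Let $\cM$ be a nonzero closed invariant subspace of $A^2_\alpha$, of
arbitrary index.
\begin{enumerate}
\item If $\alpha=0$, then $\rank\Delta_\cM=\card\sigma(\cM)+1$.
\item If $-1<\alpha<0$ and $\cM\ne A^2_\alpha$, then
$\rank\Delta_\cM=\infty$.
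\end{enumerate}
\end{theorem}

\noindent
{\em Proof of (1):} By Lemma \ref{L:kernel} and Theorem \ref{T:Kronecker},
we may assume that $d(\cM)<\infty$, and we must show that $\cK$ has
codimension one in $\cM'$. Here $s=2$, so Lemma \ref{L:kernel} reads
$$
\cK=\{f\in\cM'\colon f(0)=0,\ S^*f\in\cM'\}.
$$
If $\cK=\cM'$, then $\cM'$ is $S^*$-invariant and annihilated by $E$, so
$\cM'=\{0\}$ by \eqref{obs}. This is impossible, since $\cM'$ has finite
codimension in the infinite-dimensional space $\cM$. Thus the codimension
is at least one.

Let $q\ge0$ be the least order of vanishing at the origin of a function in
$\cM$. By Theorem \ref{T:Kronecker}, $\cM$ has index one. Therefore
$z\cM=\{h\in\cM\colon h_q=0\}$, and hence
\begin{equation}\label{z2M}
z^2\cM=\{h\in\cM\colon h_q=h_{q+1}=0\}.
\end{equation}
Impose one linear condition on $f\in\cM'$, namely $f_0=0$ if $q=0$, and
$f_{q+1}=0$ if $q\ge1$. In both cases $f(0)=0$, so \eqref{model} gives
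$$
h:=S^2S^{*2}f=2SS^*f-f\in\cM .
$$
If $q=0$, then clearly $h_0=h_1=0$. If $q\ge1$, then $S^*f\in\cM$ implies
$f_q=0$; as $h_j$ is a multiple of $f_j$, we get $h_q=h_{q+1}=0$. By
\eqref{z2M}, $S^{*2}f\in\cM$ in both cases, so $f\in\cK$. Thus the
codimension is at most one.

\smallskip\noindent
{\em Proof of (2):} Suppose that the rank is finite. Then $\sigma(\cM)$ is
finite, by Lemma \ref{L:kernel} and Theorem \ref{T:Kronecker}. Since no
$c_k$ vanishes, Lemma \ref{L:kernel} also shows that $\cK$ is orthogonal to
the invariant subspace $\widetilde\cN$ generated by $\cN\ne\{0\}$. Hence
$\cN$ has finite codimension in $\widetilde\cN$, and $S|_{\widetilde\cN}$
is a finite-rank perturbation of $B\oplus0$. For
$\lambda\in\D\setminus\sigma(\cM)$, the operator
$(S-\lambda)|_{\widetilde\cN}$ is therefore Fredholm of index zero. But it
is injective, and its range omits every function in $\widetilde\cN$ of
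least order of vanishing at $\lambda$. This is a contradiction.\qed

\smallskip

Hedenmalm's conjecture follows by removing one eigenvector from the root
operator.

\begin{theorem}\label{T:Hedenmalm}
Let $\cM$ be an index-one invariant subspace of the Bergman space $A^2_0$,
and let $\ell$ be the kernel in \eqref{HJS}. Then
$$
\rank\ell=\card\sigma(S^*|_{\cM^\perp}).
$$
The rank equals $n<\infty$ if and only if $\cM$ is generated by an inner
function with $n_1$ distinct zeros whose singular measure has a support of
$n_2$ points, where $n_1+n_2=n$.
\end{theorem}

\begin{proof}
Since $G\perp z\cM$, we have $PS^{*k}G=0$ for $k\ge1$, so
$\Delta_\cM G=G$. As $\Delta_\cM$ is selfadjoint and $\|G\|=1$, the operator
$\Delta'=\Delta_\cM-\langle\,\cdot\,,G\rangle G$ has rank
$\rank\Delta_\cM-1$. By Theorem \ref{T:root}, this is
$\card\sigma(\cM)=\card\sigma(S^*|_{\cM^\perp})$. According to \eqref{HJS},
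$$
(\Delta'k_w)(z)=-zG(z)\,\overline{wG(w)}\,\ell(z,w).
$$
Thus $\rank\Delta'$ is the dimension of the span of the functions
$\ell(\cdot,w)$ with $wG(w)\ne0$. These points $w$ are dense in $\D$, so by
continuity that dimension is $\rank\ell$. The last assertion is part (2)
of Theorem \ref{T:Kronecker}.
\end{proof}

\begin{remark}\label{R:open}
Lemma \ref{L:kernel} uses the signs of the coefficients $c_k$ and is
limited to $\alpha\le0$. If $\alpha$ is a positive integer and
$\sigma(\cM)$ is finite, then $P$ commutes with $S$ and $S^*$ modulo
operators of finite rank, so $\Delta_\cM$ has finite rank by \eqref{model}.
We do not know whether, for $\alpha>0$, a root operator of finite rank
forces the spectrum to be finite. Theorem \ref{T:Kronecker} and Corollary
\ref{C:kernel} are not affected by this restriction on $\alpha$.
\end{remark}

\end{document}
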